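# The sharp area bound for planar reduced convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar reduced convex body of thickness $\Delta$ has area less than $\frac{\pi+\sqrt3}{6}\Delta^2$, and that this constant is best possible. Up to similarity, all maximizing sequences have the same limit: the intersection of a regular hexagon of width one with the unit disk centred at one of its vertices. This settles Lassak's problem on the largest area of a reduced body.

## 1. Introduction

The *thickness* $\Delta(K)$ of a planar convex body $K$ is its minimal width. Following Heil [2], $K$ is *reduced* if every convex body properly contained in $K$ has smaller thickness. Bodies of constant width, regular odd-gons and the quarter-disk are reduced. The problem is to determine
$$\mathcal A=\sup\{\operatorname{area}(K): K\text{ reduced},\ \Delta(K)=1\}.$$

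**Previous results.** Lassak [6] proved that reduced polygons of thickness one have area less than $\pi/4$. He conjectured that $\mathcal A=\pi/4$, the common value for the disk and the quarter-disk; see also [7, Problem 3].

In June 2026, Kominers [3] disproved this with a body of area $0.786215\ldots$. He left open the value of $\mathcal A$, whether it is attained, and by what body.

The best earlier upper bound I know is $\mathcal A\le1$. It follows from Lassak's bound $2+\pi/2$ on the perimeter $P$ [5] and Kubota's inequality $\operatorname{area}\le P\Delta/2-\pi\Delta^2/4$ [4].

**The new result.** Let $K_*$ be the intersection of a regular hexagon of thickness one with the unit disk centred at one of its vertices. It consists of a sector of angle $\pi/3$ and two triangles of area $\sqrt3/12$ each.

**Theorem.**

1. Every planar reduced body $K$ satisfies
$$\operatorname{area}(K)<\frac{\pi+\sqrt3}{6}\,\Delta(K)^2 .$$
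2. The body $K_*$ is a Hausdorff limit of reduced bodies of thickness one. Hence
$$\mathcal A=\frac{\pi+\sqrt3}{6}=0.81227\ldots,$$
and the supremum is not attained.
3. Every sequence of reduced bodies of thickness one whose areas tend to $\mathcal A$ converges to $K_*$ after suitable isometries.

**Method.** The approach comes from Trela's solution of the largest small polygon problem [9]. There the extremal figure is a chain of unit chords with one defect. Translation invariance selects an origin, and rotation invariance gives a conserved scalar. The first-order equations then become the critical-point equations of an auxiliary concave function.

We apply this scheme to the thickness chords of a reduced body. The auxiliary functional (Lemma 3) is convex in a test function $\varphi$, which models $h(\theta)-h(\theta+\pi)$ for the recentred support function $h$. Along circular arcs, the conserved scalar is $2|\varphi|-\varphi^2-\varphi'^2$. For $K_*$, the selected origin lies on the axis at distance $5/(6\sqrt3)$ from the centre of the sector, and the scalar equals $2/27$.

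Trela uses his auxiliary function to prove uniqueness. We insert solutions of the conservation law into ours to obtain global upper bounds. This explains the test functions below, but no result of [9] is assumed. The proof needs no computer.

## 2. The structure of a reduced body

Put $u_\theta=(\cos\theta,\sin\theta)$ and $\tau_\theta=(-\sin\theta,\cos\theta)$. Let $h$ be the support function of $K$, and let $F(\theta)$ be the face with outer normal $u_\theta$. Put
$$w(\theta)=h(\theta)+h(\theta+\pi),\qquad f(\theta)=h(\theta)-h(\theta+\pi).$$

We use these standard facts [8]. The distribution $\nu=h''+h$ is the boundary length measure on the circle of normals, and
$$\operatorname{area}(K)=\frac12\int_0^{2\pi}(h^2-h'^2),\qquad 
w(\theta)=\int_{[\theta-\pi,\theta]}\sin(\theta-\psi)\,d\nu(\psi). \tag{1}$$
A finite nonnegative measure with $\int u_\theta\,d\nu=0$, not concentrated on an antipodal pair, determines a convex body up to translation. Weak convergence of these measures implies convergence of suitable translates of the bodies.

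In Sections 2–4, $K$ is reduced and $\Delta(K)=1$. Let $Z=\{\theta:w(\theta)=1\}$. A *gap* is a component $I=(L,R)$ of $\mathbb R\setminus Z$. For each gap write
$$a=\frac{R-L}2,\qquad m=\frac{L+R}2,\qquad t=\tan a .$$

Since $w\ge1$, the body $K-K$ contains the unit disk. We can therefore choose points $A(\theta)\in F(\theta)$, for $\theta\in Z$ modulo $2\pi$, such that
$$A(\theta)-A(\theta+\pi)=u_\theta .$$

The next lemma is essentially Lassak's description of the boundary [5]. We prove it in the form we need.

**Lemma 1.** Let $I=(L,R)$ be a gap.

(a) We have $a<\pi/2$ and $w(\theta)=\cos(\theta-m)/\cos a$ on $I$.

(b) The counterclockwise boundary arc from $A(L)$ to $A(R)$ is a segment of length $t$, with normal $u_L$ or $u_R$. Call $I$ *positive* ($\sigma_I=1$) in the first case and *negative* ($\sigma_I=-1$) in the second. Then $\sigma_{I+\pi}=-\sigma_I$.

(c) Two gaps of the same sign cannot share an endpoint.

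*Proof.* Let $\Gamma$ be the arc in (b). Suppose its relative interior contains an extreme point $x$ of $K$. Cut off $x$ along a short chord with endpoints in $\Gamma$, obtaining $K'\subsetneq K$. The width changes only for directions in $I$ modulo $\pi$.

We claim that $w_{K'}\ge1$ on a fixed right neighbourhood of $L$, for all sufficiently small cuts. If $x\notin F(L)$, the faces $F(\theta)$ with $\theta$ near $L$ stay away from $x$, so these widths do not change. If $x\in F(L)$, then $K'$ contains $A(L+\pi)$ and $A(L)+\varepsilon\tau_L$ for a fixed $\varepsilon>0$. Hence
$$w_{K'}(L+s)\ge\cos s+\varepsilon\sin s\ge1$$
for small $s\ge0$. The same argument applies near $R$.

On the remaining compact part of $I$, the width of $K$ exceeds one by a fixed amount. A small enough cut therefore has $\Delta(K')=1$, contradicting reducedness. So $\Gamma$ is a segment or a point, and the same holds for the opposite arc.

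It follows that
$$A(R)-A(L)=p\tau_\psi,\qquad A(L+\pi)-A(R+\pi)=p'\tau_{\psi'},$$
with $p,p'\ge0$ and $\psi,\psi'\in[L,R]$. These two vectors sum to $u_R-u_L$, and on $I$
$$w(\theta)=\cos(\theta-L)+p\,(\sin(\theta-\psi))_++p'(\sin(\theta-\psi'))_+ .$$
Since $w>1$ just to the right of $L$, one of the two vectors is a positive multiple of $\tau_L$. Symmetrically, the other is a positive multiple of $\tau_R$.

The case $R-L=\pi$ is impossible, since the sum would be parallel to $\tau_L$ and equal to $-2u_L$. Thus $a<\pi/2$. Now $u_R-u_L=t(\tau_L+\tau_R)$ gives $p=p'=t$, which proves (a) and (b).

For (c), after a shift by $\pi$ we may suppose that $(L,\theta)$ and $(\theta,R')$ are both positive. Then $F(\theta)$ extends from $A(\theta)$ in direction $\tau_\theta$, and $F(\theta+\pi)$ extends from $A(\theta+\pi)$ in the same direction. Moving both points by a small $\varepsilon\tau_\theta$ gives another admissible choice of $A$. This changes $|A(R')-A(\theta)|$, contradicting (b), which holds for every choice. ∎

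By (a), we have
$$\nu+\nu(\cdot+\pi)=w''+w=\mathbf 1_Z\,d\theta+\sum_I t_I(\delta_{L_I}+\delta_{R_I}).$$
The segments in (b) do not overlap, so they account for all the atoms. Hence
$$\nu=g\,\mathbf 1_Z\,d\theta+\sum_{I\text{ positive}}t_I(\delta_{L_I}+\delta_{R_I+\pi}),
\qquad g\ge0,\quad g(\theta)+g(\theta+\pi)=1. \tag{2}$$
In particular,
$$f''+f=(2g-1)\mathbf 1_Z\,d\theta+\sum_I\sigma_It_I(\delta_{L_I}-\delta_{R_I}),
\qquad |2g-1|\le1. \tag{3}$$

Modulo $2\pi$, each class of gaps modulo $\pi$ has one positive representative. Reflecting $K$ in the vertical axis replaces the positive gaps $I$ by the intervals $-I$. So, given two distinct classes, we may reflect if necessary and choose positive representatives $I,I'$ with
$$L<R\le L'<R'\le L+\pi. \tag{4}$$

**Lemma 2.**

(a) Every gap has $a\le\pi/4$.

(b) Two gaps that are distinct modulo $\pi$ satisfy $\cos2a+\cos2a'\ge1$.

(c) No interval of length $\pi$ contains three positive gaps whose half-lengths all exceed $\pi/8$.

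*Proof.* For $\theta\in Z$, equations (1) and (2) give
$$\sum_{\substack{I\text{ positive}\\ I\subset[\theta-\pi,\theta]}}t_I\sin(\theta-L_I)
+\sum_{\substack{I\text{ positive}\\ I\subset[\theta,\theta+\pi]}}t_I\sin(R_I-\theta)\le1. \tag{5}$$
Note that $t\sin2a=1-\cos2a$. Taking $\theta=R$ for a positive gap proves (a).

For (b), assume $a\ge a'$ and (4). Since $2a'\le R'-R\le\pi-2a$, we have $\sin(R'-R)\ge\sin2a'$. Now take $\theta=R$ in (5).

For (c), suppose $I,I',I''$ are such gaps, in increasing order. Averaging (5) at $\theta=L'$ and $\theta=R'$ gives
$$t\sin(m'-L)+t''\sin(R''-m')\le\frac{\cos2a'}{\cos a'}.$$
The two angles on the left exceed $3\pi/8$ and have sum at most $\pi$, so both lie in $(3\pi/8,5\pi/8)$. The left side thus exceeds $2\sin(\pi/8)$. The right side decreases in $a'$ and equals $2\sin(\pi/8)$ at $a'=\pi/8$. This is a contradiction. ∎

## 3. The auxiliary functional

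Put
$$E=4\operatorname{area}(K)-\pi,\qquad E_*=\frac2{\sqrt3}-\frac\pi3=0.1075\ldots$$
Part 1 of the theorem says that $E<E_*$.

A *test function* is a Lipschitz function $\varphi$ with $\varphi(\theta+\pi)=-\varphi(\theta)$. From now on, integrals over $Z$ and sums over gaps are taken modulo $\pi$.

**Lemma 3.** For every test function $\varphi$ and every real $\lambda$,
$$E\le\lambda\pi+\int_Z\bigl(\varphi'^2-\varphi^2+2|\varphi|-\lambda\bigr)+\sum_I c_I, \tag{6}$$
where the *cost* of the gap $I=(L,R)$ is
$$c_I=2t-2(1+\lambda)a-2\sigma_It\bigl(\varphi(R)-\varphi(L)\bigr)+\int_I(\varphi'^2-\varphi^2).$$

*Proof.* Let $Q(\varphi)=\int_0^\pi(\varphi'^2-\varphi^2)$. Test functions have only odd Fourier modes, so $Q\ge0$. (This use of Wirtinger's inequality is classical for bodies of constant width; compare [1].)

Substitute $h=(w+f)/2$ in (1). The mixed terms vanish, and $\int_I(w^2-w'^2)=2t$ by Lemma 1. Thus
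$$E=\sum_I2(t_I-a_I)-Q(f).$$
Expanding $Q(f-\varphi)\ge0$ and integrating by parts gives
$$-Q(f)\le Q(\varphi)+2\int_{[0,\pi)}\varphi\,d(f''+f).$$
Now use (3) and $|Z|+\sum_I2a_I=\pi$. ∎

We use three forms of $\varphi$ on a gap. Put $r(a)=\tan a/a-1$.

- If $\varphi$ is constant, then
$$c_I\le-2a\bigl(\lambda-r(a)\bigr). \tag{7}$$
- If $\varphi=\sigma_I\alpha\sin(\theta-m)/\sin a$, then
$$c_I=2t-2(1+\lambda)a-4t\alpha+2\alpha^2/t. \tag{8}$$
- If $I$ is positive and $\varphi$ is $\alpha\sin(\theta-L)/\sin2a$ or $-\alpha\sin(R-\theta)/\sin2a$, then
$$c_I=2t-2(1+\lambda)a-2t\alpha+\alpha^2\cot2a. \tag{9}$$

The following device handles any number of small gaps. Let $J=[p,p']$ have its endpoints in $Z$, put $b=|Z\cap J|$, and let $\psi$ be continuous and piecewise $C^1$ on $[0,b]$. To *transplant $\psi$ to $J$* means to set
$$\varphi(\theta)=\psi\bigl(|Z\cap[p,\theta]|\bigr)\qquad(\theta\in J).$$
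Then $\varphi$ is constant on every gap in $J$. The integral in (6) over $Z\cap J$ equals the same integral for $\psi$ over $[0,b]$.

Finally, define
$$H(a)=\frac{z(7-10z-z^2)}{16},\qquad z=\tan^2a.$$
Its derivative in $z$ is $(1-3z)(7+z)/16$. So $H$ increases strictly on $[0,\pi/6]$, from $0$ to $2/27$.

**Lemma 4.** For $0<a<\pi/2$ we have $r(a)\le\frac13\tan^2a$. For $a\le\pi/8$ we also have $r(a)\le H(a)$.

*Proof.* The Cusa–Huygens inequality $3\sin a\le a(2+\cos a)$ gives $r(a)\le\frac23(\sqrt{1+z}-1)$. This is at most $z/3$, and also at most $z/3-z^2/12+z^3/24$. Therefore
$$H(a)-r(a)\ge \frac{z(5-26z-5z^2)}{48}.$$
The right side is nonnegative for $z\le\tan^2(\pi/8)<0.172$. ∎

## 4. The upper bound

List the gaps modulo $\pi$ as $I_1,I_2,\ldots$, with $a_1\ge a_2\ge\cdots$. If the list is finite, set the remaining $a_j$ equal to zero. There are three cases, and the first two are far from extremal.

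### Case 1: $t_2<1/3$

If $t_1\le0.3$, take $\varphi=0$ and $\lambda=0.03$. Then (6), (7) and Lemma 4 give $E\le0.03\pi<0.1$.

Otherwise, take $I_1$ positive and put
$$t=t_1,\qquad\lambda=\frac1{27},\qquad d=\frac{3t}4,\qquad\alpha=\frac{\lambda+d^2}2 .$$
Use the form (8) on $I_1$. To $J=[R_1,L_1+\pi]$ transplant
$$\psi(s)=\frac{\lambda+\delta(s)^2}2,\qquad\delta(s)=\max\{d-s,\ d-(b-s),\ 0\}.$$
Both end values are $\alpha$, so this defines a test function.

The integral over $Z$ in (6) is at most $\int_0^b2\delta^2\le4d^3/3$. All gaps other than $I_1$ have nonpositive cost, by (7) and Lemma 4. Substituting in (6), and using $207/512>2/5$ in the cubic term, gives
$$E\le G(t):=\lambda\pi+\frac{\lambda^2}{2t}+\Bigl(2-\frac{23\lambda}{16}\Bigr)t-2(1+\lambda)\arctan t-\frac25t^3 .$$
By the AM–GM inequality,
$$G'(t)\le\frac{16}5-\frac{23\lambda}{16}-\Bigl[\frac{2(1+\lambda)}{1+t^2}+\frac65(1+t^2)\Bigr]<3.147-3.155<0.$$
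Since $\arctan0.3>0.291$, we obtain $E\le G(0.3)<0.09$.

### Case 2: $a_3>\pi/8$

Consider the six gaps $I_j$ and $I_j+\pi$, $j=1,2,3$, on the circle. Opposite gaps have opposite signs. So either the signs alternate, or three consecutive gaps among the six are positive. Lemma 2(c) excludes the latter.

Use (8) with $\alpha=1/5$ on these six gaps. Because the signs alternate, $\varphi$ extends continuously by the constants $\pm1/5$ between them.

Take $\lambda=9/25$. The integrand on $Z$ vanishes. All other gaps have nonpositive cost, since $r(a)\le1/3$ by Lemmas 2(a) and 4. Each of $I_1,I_2,I_3$ has cost
$$\frac65\tan a+\frac2{25}\cot a-\frac{68}{25}a .$$
This function is convex on $[\pi/8,\pi/4]$ and is less than $-0.37$ at both endpoints. Hence $E<9\pi/25-1.11<0.03$.

### Case 3: $t_2\ge1/3$ and $a_3\le\pi/8$

Take $I_1,I_2$ positive and ordered as in (4). Put
$$J_0=[R_1,L_2],\qquad J=[R_2,L_1+\pi].$$

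**Step 1: parameters.** For a half-length $a$, write
$$C=\cos2a,\qquad S=\sin2a,\qquad y=2C-1 .$$
Then $tS=1-C$, $S=t(1+C)$ and $t^2=(1-y)/(3+y)$. Lemma 2(b), together with $a_1\ge a_2$ and $t_2\ge1/3$, gives
$$|y_1|\le y_2\le\tfrac35. \tag{10}$$
In particular, $a_2\le\pi/6$ and $1/5\le C_i\le4/5$ for $i=1,2$. Choose
$$\lambda=H(a_2),\qquad\rho=\sqrt{1-\lambda},\qquad q(y)=\sqrt{\rho^2-y^2}.$$
Since $\rho^2\ge25/27$, we have $q(y)>3/4$ for $|y|\le3/5$. For every gap $I_j$ with $j\ge3$, Lemma 4 gives
$$r(a_j)\le H(a_j)\le\lambda. \tag{11}$$

Define
$$M(y)=t\,\frac{5+5y+y^2}{3+y}=(5+5y+y^2)\sqrt{\frac{1-y}{(3+y)^3}}.$$
Direct expansion shows that
$$H(a)=\frac{(1-y)(2+4y+y^2)}{(3+y)^3}=1-y^2-M(y)^2. \tag{12}$$
Since $H$ increases strictly on $[0,\pi/6]$, it follows that
$$q(y_2)=M(y_2),\qquad q(y)>M(y)\quad\text{for }0\le y<y_2. \tag{13}$$

For $i=1,2$, put
$$\ell_i=\arccos(y_i/\rho),\qquad d_i=\ell_i-2a_i,\qquad\alpha_i=1-\rho\cos d_i .$$
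Dropping indices, we have
$$\rho\cos d=yC+qS,\qquad\rho\sin d=qC-yS,\qquad\alpha=S\bigl(t(1+2C)-q\bigr). \tag{14}$$
Here $qC-yS>0$. This is clear for $y\le0$, and for $0<y\le3/5$ it follows from $C\ge4y/3$ and $q>3/4$. Hence $0<d_i<\pi$.

We also need
$$\alpha_1+\alpha_2\le2t_i\tan2a_i\qquad(i=1,2). \tag{15}$$
For $C\le4/5$ we have $S\ge1-\frac58C^2$, so
$$\alpha_1=1-y_1C_1-q(y_1)S_1\le\frac14+C_1-\frac{49}{32}C_1^2\le\frac14+\frac8{49}<\frac49\le4t_2^2 .$$
By (13) and (14), $\alpha_2=S_2t_2/(3+y_2)=t_2^2/2$. Thus
$$\alpha_1+\alpha_2\le\frac92t_2^2\le\frac{4t_2^2}{1-t_2^2}=2t_2\tan2a_2\le2t_1\tan2a_1,$$
which proves (15).

**Step 2: the test function.** Put $\varphi=0$ on $J_0$. To $J$ transplant the positive function
$$\psi(s)=1-\rho\cos\delta(s),\qquad\delta(s)=\max\{d_2-s,\ d_1-(b-s),\ 0\}.$$
Let $\tilde\alpha_2=\psi(0)$ and $\tilde\alpha_1=\psi(b)$, and set
$$\varphi=-\tilde\alpha_1\frac{\sin(R_1-\theta)}{\sin2a_1}\ \text{ on }I_1,\qquad
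\varphi=\tilde\alpha_2\frac{\sin(\theta-L_2)}{\sin2a_2}\ \text{ on }I_2 .$$
The pieces match and $\varphi(L_1+\pi)=-\varphi(L_1)$, so this defines a test function.

Since $|\delta'|\le1$ almost everywhere,
$$\psi'^2-\psi^2+2\psi-\lambda=\rho^2(1+\delta'^2)\sin^2\delta\le2\rho^2\sin^2\delta .$$
The integral over $Z\cap J$ is therefore at most $\sum_{i=1}^2\rho^2(d_i-\sin d_i\cos d_i)$.

For each $i$, either $\tilde\alpha_i=\alpha_i$ or $\alpha_i<\tilde\alpha_i\le\alpha_{3-i}$. Replacing $\alpha_i$ by $\tilde\alpha_i$ changes the cost (9) by
$$(\tilde\alpha_i-\alpha_i)\bigl((\tilde\alpha_i+\alpha_i)\cot2a_i-2t_i\bigr),$$
which is nonpositive by (15). Lemma 3 now gives
$$E\le\lambda\pi+\Omega_1+\Omega_2-T, \tag{16}$$
where
$$\Omega_i=2t_i-2(1+\lambda)a_i-2t_i\alpha_i+\alpha_i^2\cot2a_i+\rho^2(d_i-\sin d_i\cos d_i)$$
and, by (7) and (11),
$$T=\lambda|Z\cap J_0|+\sum_{j\ge3}2a_j\bigl(\lambda-r(a_j)\bigr)\ge0. \tag{17}$$

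**Step 3: evaluation.** With $\alpha$ as in (14), we have the identity
$$2t(yC+qS)+\frac CS\alpha^2-(yC+qS)(qC-yS)=4tC^2-yq .$$
To check it, expand the left side in powers of $q$. The quadratic terms cancel. The coefficient of $q$ is
$$2(1-C)(1-C-2C^2)-y(2C^2-1)=-y,$$
and the constant term is
$$tC\bigl[2y+(1-C)(1+2C)^2+(1+C)y^2\bigr]=4tC^2.$$

Using this identity and $\lambda+\rho^2=1$, we get
$$\Omega=\rho^2\ell-yq+4(tC^2-a).$$
Next,
$$\rho^2\ell-yq=\frac{\pi\rho^2}2-2\int_0^yq,\qquad
4(tC^2-a)=\frac1{\sqrt3}-\frac{2\pi}3+2\int_0^yM .$$
The first formula is the usual circular integral. The second holds at $y=0$ and follows by differentiation, using $4C^2=(1+y)^2$ and
$$\frac{dt}{dy}=-\frac2{t(3+y)^2},\qquad\frac{da}{dy}=\frac{3+y}4\,\frac{dt}{dy}.$$
Thus (16) becomes
$$E\le E_*-D-T,\qquad D=2\sum_{i=1}^2\int_0^{y_i}\bigl(q(y)-M(y)\bigr)\,dy. \tag{18}$$

**Step 4: the sign of $D$.** We claim that on the triangle (10), $D\ge0$, with equality only at $y_1=y_2=0$.

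For $y_1\ge0$, this follows from (13). For $y_1<0$, since $q$ is even,
$$\frac D2=\int_{|y_1|}^{y_2}(q-M)+\int_0^{|y_1|}\bigl(M(-y)-M(y)\bigr)\,dy .$$
The first integral is nonnegative by (13). The second is positive, because $M>0$ on $(-1,1)$ and
$$M(-y)^2-M(y)^2=\frac{4y^3(35-3y^2)}{(9-y^2)^3}>0\qquad(0<y<1).$$
This proves the claim, and hence $E\le E_*$.

**Step 5: strictness.** Suppose $E=E_*$. Then $D=T=0$, so $a_1=a_2=\pi/6$ and $\lambda=2/27$. Any further gap would have $r(a_j)\le H(\pi/8)<\lambda$. By (17), there are thus no further gaps, and $|Z\cap J_0|=0$.

It follows that $R_1=L_2$. The positive gaps $I_1$ and $I_2$ then share an endpoint, contradicting Lemma 1(c).

So $E<E_*$ in all three cases. Part 1 of the theorem follows by scaling. ∎

## 5. Sharpness

In a suitable position, $K_*$ has boundary measure
$$\nu_*=\mathbf 1_{[\pi/3,\,2\pi/3]}\,d\theta+\frac1{\sqrt3}\bigl(\delta_{-\pi/3}+\delta_0+\delta_\pi+\delta_{4\pi/3}\bigr).$$
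We tilt its two parallel sides and insert two short arcs of radius $1/2$.

For small $\varepsilon>0$, let $a$ be the solution near $\pi/6$ of
$$\tan a\,\bigl(\sin(2a+\varepsilon)-\sin\varepsilon\bigr)=\cos(2a+\varepsilon). \tag{19}$$
At $\varepsilon=0$ this reads $1-2\cos2a=0$, which has a simple root at $\pi/6$. So the solution exists by the implicit function theorem and tends to $\pi/6$.

Put $t=\tan a$ and $\beta=2a+\varepsilon$, and define
$$\nu_\varepsilon=\Bigl(\mathbf 1_{[\beta,\pi-\beta]}+\tfrac12\mathbf 1_{[-\varepsilon,\varepsilon]}+\tfrac12\mathbf 1_{[\pi-\varepsilon,\pi+\varepsilon]}\Bigr)d\theta
+t\bigl(\delta_{-\beta}+\delta_\varepsilon+\delta_{\pi-\varepsilon}+\delta_{\pi+\beta}\bigr).$$
The symmetry $\theta\mapsto\pi-\theta$ gives $\int\cos\theta\,d\nu_\varepsilon=0$, and (19) gives $\int\sin\theta\,d\nu_\varepsilon=0$. So $\nu_\varepsilon$ defines a convex body $K_\varepsilon$. After translation, $K_\varepsilon\to K_*$ as $\varepsilon\to0$.

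**The thickness is one.** Let $Z_\varepsilon=[-\varepsilon,\varepsilon]\cup[\beta,\pi-\beta]$ modulo $\pi$. Consider the function equal to $1$ on $Z_\varepsilon$, and to $\cos(\theta-m)/\cos a$ on each complementary interval with midpoint $m$. It solves
$$w''+w=\nu_\varepsilon+\nu_\varepsilon(\cdot+\pi).$$
This equation has only one $\pi$-periodic solution, so the function is the width of $K_\varepsilon$. Hence $\Delta(K_\varepsilon)=1$.

**The body is reduced.** We use the same contact argument as in [3]. Let $K'\subset K_\varepsilon$ have thickness one. The two support functions must agree on $Z_\varepsilon$. For $\theta$ in the interior of $Z_\varepsilon$, the face $F(\theta)$ of $K_\varepsilon$ is a single point, which therefore lies in $K'$.

The boundary of $K_\varepsilon$ consists of the closure of this set of points, together with four segments whose endpoints lie in that closure. Thus $K'=K_\varepsilon$.

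Continuity of area now proves part 2. ∎

## 6. Maximizing sequences

Let $K_n$ be reduced of thickness one, with $E(K_n)\to E_*$. Cases 1 and 2 give $E<0.1$, so for large $n$ we are in Case 3. By (18), $D\to0$ and $T\to0$.

The function $D$ is continuous on the compact triangle (10) and vanishes only at the origin. Hence $a_1,a_2\to\pi/6$ and $\lambda\to2/27$. Since $r(a_j)\le H(\pi/8)<2/27$ for $j\ge3$, equation (17) gives
$$\sum_{j\ge3}a_j\to0,\qquad|J_0|\to0 .$$
Also $\sum_{j\ge3}t_j\to0$, because $t_j\le4a_j/\pi$.

Apply isometries so that (4) holds and $R_1=0$. By (2), the boundary measures have bounded mass, and every weak limit point has the form
$$\frac1{\sqrt3}\bigl(\delta_{-\pi/3}+\delta_0+\delta_\pi+\delta_{4\pi/3}\bigr)+g\,d\theta .$$
Here $g\ge0$ is supported on $[\pi/3,2\pi/3]\cup[4\pi/3,5\pi/3]$, and $g(\theta)+g(\theta+\pi)=1$ there.

The integral of $\sin\theta$ against this measure vanishes, so
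$$\int_{\pi/3}^{2\pi/3}(2g-1)\sin\theta\,d\theta=1=\int_{\pi/3}^{2\pi/3}\sin\theta\,d\theta .$$
Since $g\le1$, this forces $g=1$ almost everywhere on $[\pi/3,2\pi/3]$. The only limit point is therefore $\nu_*$, and suitable translates of the bodies converge to $K_*$. This proves part 3. ∎
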